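\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\begin{center}
\Large{\textbf{Cubic factor-invariant graphs of cycle quotient type:\\ the automorphisms in the bialternating case}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

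\hrule
\begin{abstract}
A $2$-factor of a cubic graph that is preserved by a vertex-transitive group and has a cycle as its quotient is either alternating or bialternating. Alspach and \v Sparl determined when the full automorphism group preserves an alternating $2$-factor and left the bialternating case open. We settle that case by explicit arithmetic conditions, so that the question is now answered for all graphs of cycle quotient type. More strongly, we find the order of the automorphism group of every bialternating example. We also list the arc-transitive examples, all of which are $2$-arc-regular. No computer calculations are used.
\end{abstract}
\hrule

\section{Introduction}
\label{sec:intro}

Graphs in this paper are finite, simple and connected. The terms used in this section are defined in Sections~\ref{sec:prelim} and~\ref{sec:graphs}.

Our subject is the following question of Mohar (see~\cite{AKK,GM}).

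\begin{problem}
\label{pro:main}
Describe the cubic vertex-transitive graphs $\G$ having a $2$-factor $\cC$ that is preserved by $\Aut(\G)$.
\end{problem}

The cases in which $\cC$ consists of one cycle and of two cycles were solved in~\cite{AKK} and~\cite{ADKS}. Alspach and \v Sparl~\cite{AS} allowed any number $m\ge3$ of cycles, provided that the quotient graph $\G_\cC$ is a cycle. They divided such graphs into an alternating and a bialternating type. For the alternating type they classified the examples in which some vertex-transitive group preserves $\cC$ \cite[Theorem~6.2]{AS} and then solved Problem~\ref{pro:main} \cite[Theorem~7.13]{AS}. For the bialternating type they announced the first step for a later paper, and they regarded the second as very difficult \cite[Section~8]{AS}.

The announced classification is the subject of a preprint of \v Sparl~\cite{SpaB}. As we recall its abstract, it places the bialternating examples in a five-parameter family of graphs of girth at most $10$ and shows that they are Cayley graphs with respect to three involutions. We have not had access to its text, so we derive the classification that we need in Section~\ref{sec:graphs}, with our own parameters. We claim no novelty for that step. We know of no earlier solution of the second step.

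In this paper we carry out the second step. Theorem~\ref{the:main} solves Problem~\ref{pro:main} for all graphs of cycle quotient type, and thus removes the word ``alternating'' from the hypothesis of \cite[Theorem~7.13]{AS}. It follows from two stronger results on the bialternating examples. Theorem~\ref{the:AT} lists the arc-transitive members of the main family, which form four infinite sequences and two sporadic graphs. Theorem~\ref{the:stab} gives the exact order of the automorphism group of every example. The answer is not governed by the symmetries of the generating triple alone: for $m=4$ there are two infinite families in which $\cC$ is not invariant, although no nontrivial group automorphism permutes the three involutions.

The idea of counting short cycles through edges and $3$-paths is taken from \cite[Section~7]{AS}, in particular from Lemma~7.8 and Proposition~7.9 there. We use it mainly to find the arc-transitive examples. In the other examples every automorphism preserves a natural $1$-factor, and we encode it by a $\ZZ_2$-valued function on the cycles of the complementary $2$-factor. Some of our graphs are familiar. Those with parameter $t=-1$ are honeycomb toroidal graphs, whose groups were found in~\cite{Spa22}, and the exponentially large stabilizers in Proposition~\ref{pro:b} arise in the same way as those of the split Praeger--Xu graphs (see~\cite{MSV}).

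\section{Preliminaries}
\label{sec:prelim}

We write $D_m$ for the dihedral group of order $2m$ and $|g|$ for the order of a group element $g$. Let $G$ be a finite group generated by distinct involutions $a,b,c$. The graph $\G=\Cay(G;a,b,c)$ has vertex set $G$ and, for $g\in G$ and $d\in\{a,b,c\}$, an edge of {\em color} $d$ joining $g$ to $gd$. The color-preserving automorphisms are the left multiplications. An automorphism that fixes $1$ and permutes the color classes is an automorphism of the group $G$. Every edge is reversed by an element of $G$, so $\G$ is arc-transitive as soon as it is edge-transitive.

We shall use the following observation for any proper $3$-edge-coloring of a cubic graph. An automorphism that maps two-colored $3$-paths to two-colored $3$-paths induces the same permutation of colors at adjacent vertices, and so it permutes the color classes.

The {\em label} of a walk is the word formed by its colors. The labels of closed walks are the {\em relators}, that is, the words equal to $1$ in $G$. A word is {\em reduced} if no two cyclically consecutive letters are equal.

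Fix a color $d$, let $e,f$ be the other two, and let $\ph\colon G\to\ZZ_2$ be constant on each cycle $g\la e,f\ra$. The {\em twisted label} of a walk is obtained from its label by interchanging $e$ and $f$ on the edges of those cycles on which $\ph=1$. We call $\ph$ {\em $d$-admissible} if the twisted label of every closed walk is a relator.

\begin{lemma}
\label{le:twist}
The automorphisms of $\G$ that fix $1$ and preserve the set of $d$-edges are in bijection with the $d$-admissible functions. To verify admissibility it suffices to test the closed walks, starting at arbitrary vertices, that are labeled by the defining relators of a presentation of $G$.
\end{lemma}

\begin{proof}
On each cycle $g\la e,f\ra$ such an automorphism either keeps or interchanges the two colors. Let $\ph$ be $0$ or $1$ accordingly. The label of the image of a walk is then its twisted label, so $\ph$ is admissible and determines the automorphism. Conversely, if $\ph$ is admissible, send the end of each walk starting at $1$ to the value of its twisted label. This map is well defined and is bijective on each neighborhood. It is thus a covering of a finite connected graph by itself, and hence an automorphism. Finally, every closed walk can be made trivial by inserting and deleting backtracks and closed walks labeled by defining relators. If the latter pass the test, these operations do not change the value of the twisted label.
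\end{proof}

For a fixed length $\ell\ge3$, let $N(U)$ be the number of reduced relators of length $\ell$ that begin with the word $U$. If an automorphism maps a walk labeled $U$ to one labeled $U'$, then $N(U)=N(U')$. Put
$$q=(q_a,q_b,q_c)=(N(bac),N(abc),N(acb)).$$

\begin{lemma}
\label{le:count}
If $\G$ is arc-transitive, then $N(a)=N(b)=N(c)=2\nu$ for an integer $\nu$. Suppose in addition that no entry of $q$ equals $\nu/2$. Call a $3$-path labeled $U$ {\em light} if $N(U)<\nu/2$ and {\em heavy} otherwise. Then the following hold.
\begin{itemize}
\itemsep=0pt
\item[(i)] If $\{d,e,f\}=\{a,b,c\}$, then $N(edf)=q_d$ and $N(ede)=\nu-q_d$.
\item[(ii)] The vertex-stabilizers in $\Aut(\G)$ have order at most $6$.
\item[(iii)] All two-way infinite non-backtracking walks whose $3$-subpaths are light have the same least period, and likewise for heavy $3$-subpaths.
\end{itemize}
\end{lemma}

\begin{proof}
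The set of reduced relators is closed under rotation and reversal, so $N(U)$ is unchanged when $U$ is reversed. Arc transitivity gives $N(a)=N(b)=N(c)$. From $N(d)=N(de)+N(df)$ we see that all $N(de)$ have a common value $\nu$, and (i) follows. Hence each directed $2$-path has one light and one heavy extension. An automorphism fixing a vertex and its neighbors therefore fixes their neighbors too, and (ii) follows by connectedness. Moreover, each $2$-path determines one light and one heavy infinite walk, and $\Aut(\G)$ is transitive on undirected $2$-paths. This gives (iii).
\end{proof}

If $U$ is not a proper power, the least period of a walk labeled $\cdots UUU\cdots$ is the length of $U$ times the order of $U$ in $G$. We denote such a walk by $U^\infty$.

\section{The graphs $\cX(m,r,k,t,s)$}
\label{sec:graphs}

Let $\G$ be a cubic graph with a $2$-factor $\cC$, and call the remaining edges {\em links}. The quotient $\G_\cC$ has the cycles of $\cC$ as vertices, two of them being adjacent when a link joins them. Suppose that $\G$ is of {\em cycle quotient type}, meaning that $\G_\cC$ is a cycle of length $m\ge3$, and that a vertex-transitive group $G\le\Aut(\G)$ preserves $\cC$.

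Color the links $c$. Color an edge of $\cC$ with $a$ if the links at its ends lead to the same cycle, and with $b$ otherwise. Every automorphism preserving $\cC$ preserves this coloring, so all vertices meet the same colors. Not all edges of $\cC$ have color $a$, because $\G_\cC$ has valence $2$. Thus either they all have color $b$, which is the {\em alternating} type, or the coloring is proper, which is the {\em bialternating} type. In the latter case we call $(\G,\cC)$ a {\em bialternating pair}.

For a bialternating pair a color-preserving automorphism that fixes a vertex is trivial. So $G$ is regular and is the whole stabilizer of $\cC$. Hence $\G=\Cay(G;a,b,c)$, the cycles of $\cC$ are the cosets $g\la a,b\ra$, and
\begin{equation}
\label{eq:GRR}
\cC \text{ is $\Aut(\G)$-invariant} \iff \Aut(\G)=G.
\end{equation}
The element $a$ fixes the adjacent cycles $\la a,b\ra$ and $c\la a,b\ra$, so it acts trivially on $\G_\cC$. The elements $b$ and $c$ act as reflections generating $D_m$. The kernel $K$ of this action thus has index $2$ in $\la a,b\ra$ and equals $\la a,bab\ra$. Throughout the paper we put
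$$x=(ab)^2,\qquad r=|x|.$$
Then $K=\la a,x\ra\cong D_r$, $G/K\cong D_m$, and $\G$ has order $4rm$. Conversely, if $\la a,bab\ra$ is normal in a group $\la a,b,c\ra$ with quotient $D_m$, then the cosets of $\la a,b\ra$ give a bialternating pair.

Equalities between the parameters $k,t,s$ below are understood in $\ZZ_r$.

\begin{construction}
\label{cons:X}
Let $m\ge3$ and $r\ge2$, and let $k,t,s\in\ZZ_r$ satisfy $k^2=1$, $kt=t$, $ks=s$ and
\begin{equation}
\label{eq:par}
2s=\tfrac m2(1+k+2t)\ \text{ if $m$ is even},\qquad k=1 \text{ and } 2s=m(1+t)\ \text{ if $m$ is odd}.
\end{equation}
Then $\cX(m,r,k,t,s)$ is the Cayley graph of the group generated by involutions $a,b,c$ subject to
\begin{equation}
\label{eq:pres}
x^r=1,\qquad cxc=x^{-k},\qquad (ca)^2=x^t,\qquad (cb)^m=x^s.
\end{equation}
\end{construction}

\begin{construction}
\label{cons:YZ}
For odd $m,r\ge3$ write $D_r=\la e,e'\ra$ and $D_m=\la f,f'\ra$ with involutory generators. Then $\cY(m,r)$ is the Cayley graph of $D_r\times D_m$ with $a=(e,1)$, $b=(e',f')$ and $c=(1,f)$.

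For $m$ divisible by $3$ let $K=\{1,a,a',x\}$ be a Klein four-group. Then $\cZ_1(m)$ and $\cZ_2(m)$ are the Cayley graphs of $K\rtimes\la b,c\ra$, where $\la b,c\ra=D_m$ and $b$ interchanges $a$ and $a'$. In $\cZ_1(m)$ the element $c$ interchanges $a'$ and $x$, and in $\cZ_2(m)$ it interchanges $a$ and $x$.
\end{construction}

Each of these graphs is equipped with the $2$-factor formed by its $a$-edges and $b$-edges.

\begin{proposition}[cf.~\cite{SpaB}]
\label{pro:class}
The bialternating pairs with $r=1$ are the prisms and M\"obius ladders of order $4m$, with the rungs colored $a$. Those with $r\ge2$ are exactly the pairs from Constructions~\ref{cons:X} and~\ref{cons:YZ}.
\end{proposition}

\begin{proof}
The element $w=(cb)^m$ lies in $K$ and is inverted by $b$ and $c$. If $r=1$, then $a$ is central, and $w=1$ and $w=a$ give the prism and the M\"obius ladder. Let $r\ge2$.

Suppose that $\la x\ra$ is not normal in $G$. Then it is not characteristic in $K$, so $r=2$, and $b$ and $c$ induce different transpositions on the involutions of $K$. It follows that $3\mid m$ and $w=1$, and we obtain $\cZ_1(m)$ or $\cZ_2(m)$.

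Suppose that $\la x\ra$ is normal. Then the first three relations in~\eqref{eq:pres} hold for some $k$ and $t$. We have $k^2=1$, and $kt=t$ because $c$ inverts $(ca)^2$. With $a_j=ax^j$ we get
\begin{equation}
\label{eq:conj}
ba_jb=a_{1-j},\qquad ca_jc=a_{-t-kj},\qquad bc\,a_j\,cb=a_{1+t+kj},\qquad x^{-s}a_jx^s=a_{j+2s}.
\end{equation}
If $w=x^s$, then $ks=s$ since $c$ inverts $w$. Moreover, \eqref{eq:par} says precisely that $(cb)^m$ and $x^s$ act on $K$ in the same way. The relations~\eqref{eq:pres} define a group of order at most $4rm$, so they present $G$. If $w=a_j$, then $2j=1$ since $b$ centralizes $w$, so $r$ is odd. As $w$ inverts $x$ we have $k^m=-1$, and so $m$ is odd, $k=-1$ and $t=0$. These relations again determine $G$, and they hold in the group of $\cY(m,r)$.

For the converse only the order of the group~\eqref{eq:pres} needs proof. The first two formulas in~\eqref{eq:conj} define an action of the infinite dihedral group $\la b,c\ra$ on $D_r$. In the semidirect product, $(cb)^mx^{-s}$ centralizes $D_r$ and is inverted by $b$ and $c$. It thus generates a normal subgroup that meets $D_r$ trivially and has index $4rm$.
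\end{proof}

We now determine when two colors can be interchanged globally. Consider the following conditions, where in the first one $k,t,s$ are represented by any integers.
\begin{itemize}
\item[(A)] $m=2\mu$ is even, $\mu$ divides each of $r$, $s$, $t$ and $k+1$, and $r\mu$ divides each of
$$s^2-\mu^2,\qquad t(s+\mu),\qquad (k+1)(s-\mu)-2t\mu.$$
\item[(B)] $t^2=1$ and $st=s$.
\end{itemize}
Note that (B) implies $k=1$, since $kt=t$.

\begin{lemma}
\label{le:swap}
The group~\eqref{eq:pres} has an automorphism fixing $b$ and interchanging $a$ and $c$ if and only if {\rm(A)} holds. It has an automorphism fixing $a$ and interchanging $b$ and $c$ if and only if {\rm(B)} holds.
\end{lemma}

\begin{proof}
Interchanging $a$ and $c$ replaces $x$ by $z=(cb)^2$. The last relation becomes $(ab)^m=z^s$, which modulo $K$ forces $m=2\mu$. By~\eqref{eq:conj} we have $az^{-1}az=x^{1+k+2t}$. The four relations therefore become
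$$z^r=1,\qquad z^{k+1}=x^{1+k+2t},\qquad z^t=x^{-t},\qquad z^s=x^\mu.$$
Now $z^j=x^i$ holds if and only if $\mu\mid j$ and $r\mu\mid js-i\mu$. This gives (A).

Interchanging $b$ and $c$ replaces $x$ by $x^{-t}$. The last two relations become $t^2=1$ and $st=s$, and the first two then hold because $k=1$.
\end{proof}

\section{Short relators}
\label{sec:short}

In this section and the next, $\G=\cX(m,r,k,t,s)$. By~\eqref{eq:pres} every relator has even length and contains an even number of letters $a$. Let $G_0$ be the subgroup of index $2$ represented by the words with an even number of letters $a$.

Consider the infinite path on $\ZZ$. Color the edge $\{i,i+1\}$ with $b$ for even $i$ and with $c$ for odd $i$. Give it weight $1,t,k,t$ for $i\equiv0,1,2,3\pmod4$, respectively. The letters $b$ and $c$ of a word $W$ trace a walk on this path starting at $0$. Let $\lambda(W)$ be the sum of the weights of the steps that are preceded in $W$ by an odd number of letters $a$, where steps to the left count negatively.

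\begin{lemma}
\label{le:value}
If $W$ contains an even number of letters $a$ and its walk ends at $2j$, then $W=x^{\lambda(W)}(bc)^j$. This uses only the first three relations in~\eqref{eq:pres}. In particular, $W$ is a relator if and only if $m\mid j$ and $\lambda(W)=(j/m)s$.
\end{lemma}

\begin{proof}
Let $g_i$ be the label of the path from $0$ to $i$, and write $g_iag_i^{-1}=a_{f(i)}$. Then $f(0)=0$ and $f(1)=1$. Since $g_{i+2}=bcg_i$, \eqref{eq:conj} gives $f(i+2)=1+t+kf(i)$. Hence $f(i+1)-f(i)$ is the weight of $\{i,i+1\}$. If the letters $a$ are read at positions $i_1,\ldots,i_{2p}$, then $W=a_{f(i_1)}\cdots a_{f(i_{2p})}g_{2j}$. The claim follows from $a_ua_v=x^{v-u}$.
\end{proof}

A {\em class} of words consists of a word and all its rotations and reversals.

\begin{proposition}
\label{pro:table}
The classes of reduced relators of length at most $10$ are those in Tables~\ref{tab:8} and~\ref{tab:10} whose condition is satisfied. The third column gives the contribution of the class to $(N(a),N(b),N(c))$. The fourth gives its contribution to $q$, where this is needed.
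\end{proposition}

\begin{table}[ht]
$$
\begin{array}{l|l|c|c}
\text{word}&\text{condition}&N&q\\ \hline
(ac)^2&t=0&(1,0,1)&\\ \hline
a\,bc\,a\,cb&t=-1&(2,2,2)&(0,1,1)\\
(bc)^3&m=3,\ s=0&(0,1,1)&\\ \hline
(ab)^4&r=2&(1,1,0)&\\
(ac)^4&2t=0&(1,0,1)&\\
(abcb)^2&1+k+t=0&(1,2,1)&\\
(acbc)^2&1+2t=0&(1,1,2)&\\
(ab)^2(ac)^2&t=1&(4,2,2)&(1,0,0)\\
(bc)^4&m=4,\ s=0&(0,1,1)&\\
a\,b\,a\,cbcbc&m=3,\ s=1&(2,3,3)&(1,0,1)\\
a\,c\,a\,bcbcb&m=3,\ s=t&(2,3,3)&(1,1,0)\\
a\,bc\,a\,bcbc&m=3,\ s=1+t&(4,6,6)&\\
a\,bcb\,a\,cbc&m=3,\ s=2+t&(2,3,3)&
\end{array}
$$
\caption{Reduced relators of lengths $4$, $6$ and $8$.}\label{tab:8}
\end{table}

\begin{table}[ht]
$$
\begin{array}{l|l|c|c}
\text{word}&\text{condition}&N&q\\ \hline
W_1=(acacb)^2&\text{none}&(4,2,4)&(1,1,1)\\
W_2=(ababc)^2&k=1&(4,4,2)&(1,1,1)\\
W_3=a\,bcbc\,a\,cbcb&1+k+2t=0&(2,4,4)&(0,1,1)\\
W_4=a\,cb\,a\,b\,a\,b\,a\,bc&t=-2&(4,4,2)&(0,1,1)\\
W_5=a\,bc\,a\,c\,a\,c\,a\,cb&1+2t=0&(4,2,4)&\\
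W_6=a\,bcb\,a\,b\,a\,c\,a\,b&k=-1&(4,4,2)&\\
W_7=a\,cbc\,a\,c\,a\,b\,a\,c&2t=0&(4,2,4)&\\
W_8=a\,bc\,a\,b\,a\,b\,a\,cb&k=1+t&(4,4,2)&\\ \hline
(bc)^5&m=5,\ s=0&(0,1,1)&\\ \hline
a\,b\,a\,cbcbcbc&m=4,\ s=1&(2,4,4)&(1,0,1)\\
a\,c\,a\,bcbcbcb&m=4,\ s=t&(2,4,4)&(1,1,0)\\
a\,bc\,a\,bcbcbc&m=4,\ s=1+t&(4,8,8)&\\
a\,bcb\,a\,cbcbc&m=4,\ s=1+k+t&(2,4,4)&\\
a\,cbc\,a\,bcbcb&m=4,\ s=1+2t&(2,4,4)&\\
(abcbc)^2&m=4,\ s=1+k+2t&(2,4,4)&(1,1,1)\\ \hline
a\,b\,a\,bcbcbcb&m=3,\ s=-1&(2,5,3)&\\
a\,c\,a\,cbcbcbc&m=3,\ s=-t&(2,3,5)&\\
a\,b\,a\,c\,a\,b\,a\,cbc&m=3,\ s=2&(4,3,3)&\\
a\,c\,a\,b\,a\,c\,a\,bcb&m=3,\ s=2t&(4,3,3)&\\
a\,bc\,a\,bc\,a\,b\,a\,c&m=3,\ s=2+t&(8,6,6)&\\
a\,b\,a\,cb\,a\,c\,a\,bc&m=3,\ s=1+t&(4,3,3)&
\end{array}
$$
\caption{Reduced relators of length $10$.}\label{tab:10}
\end{table}

\begin{proof}
A reduced relator of length at most $10$ without the letter $a$ must be $(bc)^m$ or its reverse. Any other has two or four letters $a$, which cut it cyclically into blocks. Each block moves the walk on $\ZZ$ by a nonzero amount, and these amounts add up to $0$ or $\pm2m$. Up to rotation, reversal and a global change of sign, the possible sequences are
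$$
\begin{array}{ll}
\text{sum }0: & (i,-i)\text{ for }1\le i\le4,\quad (1,-1,1,-1),\quad (1,1,-1,-1),\\
& (3,-1,-1,-1),\quad (2,1,-2,-1),\quad (2,1,-1,-2),\quad (2,-1,1,-2);\\
m=4: & (1,7),\ (2,6),\ (3,5),\ (4,4);\\
m=3: & (1,5),\ (2,4),\ (3,3),\ (-1,7),\ (3,1,1,1),\ (2,2,1,1),\ (2,1,2,1).
\end{array}
$$
Each sequence gives at most two classes, which differ by interchanging $b$ and $c$. These are the classes in the tables, together with those of $(ab)^2$ and $a\,cb\,a\,c\,a\,c\,a\,bc$. The last two words have $\lambda=1$ and $\lambda=-k$, so they are not relators. The conditions are those of Lemma~\ref{le:value}, multiplied by $\pm1$ or $\pm k$ where convenient.

Suppose that exactly $\sigma$ of the $2\ell$ rotations and reflections fix a word of length $\ell$. Its class contributes to $N(d)$ the number of letters $d$ in the word multiplied by $2/\sigma$. It contributes to $q_d$ the number of letters $d$ with two different cyclic neighbors, divided by $\sigma$. This gives the last two columns.
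\end{proof}

For $m=3$ we have $2s=3+3t$, and so
\begin{equation}
\label{eq:m3}
m=3,\ s=1+t\ \Longrightarrow\ t=-1,\qquad\qquad m=3,\ s=2+t\ \Longrightarrow\ t=1.
\end{equation}

\section{Achieving arc transitivity}
\label{sec:AT}

The {\em second coloring} of $\G$ is obtained by interchanging $b$ and $c$ on all edges whose ends lie outside $G_0$. Its two-colored $3$-paths are those whose original label is $bac$, $cab$, $aba$, $cbc$, $aca$ or $bcb$.

\begin{proposition}
\label{pro:cand}
If $\G$ is arc-transitive, then its vertex-stabilizers have order at most $6$ and one of the following holds:
\begin{itemize}
\itemsep=0pt
\item[(i)] $k=1$, $2(1+t)=0$ and $\Aut(\G)$ permutes the color classes of the second coloring;
\item[(ii)] $(m,r,k,t,s)$ is $(4,4,1,2,2)$ or $(4,8,5,6,6)$.
\end{itemize}
\end{proposition}

\begin{proof}
In each surviving case we exhibit a length $\ell$ for which no entry of $q$ is $\nu/2$. The bound on the stabilizers then follows from Lemma~\ref{le:count}. To obtain the last assertion of (i) it suffices to see that the two-colored $3$-paths of the second coloring are exactly the light ones, or exactly the heavy ones.

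Length $4$ shows that $t\ne0$, and length $6$ shows that $(m,s)\ne(3,0)$. If $t=-1$, then $k=1$, and $\ell=6$ gives $\nu=1$ and $q=(0,1,1)$. Hence (i) holds. Assume from now on that $t\ne0,-1$, so that $r\ge3$.

Define the {\em excess} of a row with contribution $(n_a,n_b,n_c)$ to be $n_b+n_c-2n_a$. For each length the excesses of the valid rows add up to $0$. In length $8$ the only rows of negative excess that can be valid are $(ac)^4$, of excess $-1$, and $(ab)^2(ac)^2$, of excess $-4$. The rows $(abcb)^2$ and $(acbc)^2$ have excess $1$, and the other rows that can be valid have excess $2$.
\smallskip

\noindent{\sc Case 1:} $t=1$.\\
Here $k=1$, $2s=2m$ and $2t\neq0$, and the positive excesses in length $8$ must add up to $4$. If $r=3$, then $s=m$ and they add up to $2$. So $r\ne3$, and the only possibility is $m=3$ and $s=1$. Then $2=6$ gives $r=4$. Length $8$ gives $\nu=4$ and $q=(3,1,1)$, so (i) holds.
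\smallskip

\noindent{\sc Case 2:} $t\ne1$ and $2t=0$.\\
Length $8$ forces $1+k+t=0$, and no rows of this length other than $(ac)^4$ and $(abcb)^2$ are valid. Thus $\nu=1$ for $\ell=8$. As $t\ne0$ and $r\ne2$, neither $W_6$ nor $W_8$ is a relator. If $k\ne1$, then $m$ is even and $t\ne-2$. In that case the only valid rows of Table~\ref{tab:10} with $n_b\ne n_c$ are $W_1$ and $W_7$, and $N(b)<N(c)$. Hence $k=1$, $t=-2$ and $r=4$, and $m$ is even by~\eqref{eq:par}. The words $W_1,W_2,W_4,W_7$ contribute $(16,12,12)$, and the other $W_i$ are not relators. So $m=4$. Now $2s=0$, and $s\ne0$ because $(bc)^4$ is not a relator. We get $(4,4,1,2,2)$.
\smallskip

\noindent{\sc Case 3:} $t\ne1$ and $2t\ne0$.\\
There are no reduced relators of length $8$, so $1+k+t\ne0$ and $1+2t\ne0$. Each of $k=-1$ and $k=1+t$ would give $2t=0$, the latter because then $2t=-(k-1)^2=-t(k-1)$. Hence $W_5,\ldots,W_8$ are not relators, and at most one of $W_2$ and $W_4$ is a relator.

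If $m$ is odd, then $W_2$ is a relator. If $m$ is even, then $N(b)=N(c)$ forces one of $W_2$ and $W_4$ to be a relator. Together with $W_1$ this contributes $(8,6,6)$, of excess $-4$. For $m=3$ the conditions $s=-1$ and $s=-t$ cannot both hold, so $N(b)=N(c)$ excludes both, and~\eqref{eq:m3} excludes the last two rows. The remaining rows have excess $-2$ for $m=3$, excess $4$ or $8$ for $m=4$, and excess $2$ for $m=5$, while $W_3$ has excess $4$. Consequently exactly one further row is valid, it contributes $(2,4,4)$, and $\nu=5$.

Suppose this row is $W_3$. If $t=-2$, then $k=3$, and $kt=t$ gives $2t=0$. So $W_2$ is a relator, $k=1$, $2+2t=0$ and $q=(2,3,3)$. Thus (i) holds.

Otherwise $m=4$. If $W_2$ is a relator, then $k=1$ and $2s=4+4t$. This excludes $s=2+t$ and $s=1+2t$, so $s\in\{1,t,2+2t\}$. If $W_4$ is a relator, then $t=-2$ and $k\ne1$. From $kt=t$ we get $k=1+r/2$, and $2s=-4$ gives $s\in\{-2,r/2-2\}=\{t,1+k+2t\}$. We treat these five possibilities using Lemmas~\ref{le:count} and~\ref{le:value}.
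\begin{itemize}
\item $k=1$, $s=1$. Here $q=(3,2,3)$. The walks $(ac)^\infty$ and $(abcb)^\infty$ are light, with periods $4|x^t|$ and $8|x^{t+2}|$. Since $4t+2=0$ we have $4\nmid r$. So $|x^t|$ and $|x^{t+2}|$ have the same $2$-part, and the periods differ.
\item $k=1$, $s=t$. Here $q=(3,3,2)$ and $1+2t=-3$. The walks $(ab)^\infty$ and $(acbc)^\infty$ are light, and their periods $4r$ and $8|x^3|$ differ.
\item $k=1$, $s=2+2t$. Here $q=(3,3,3)$, so the light $3$-paths are the two-colored ones of the original coloring. Hence some automorphism of $G$ permutes $a,b,c$ cyclically and maps $x\mapsto(ca)^2\mapsto(bc)^2$. Since $(ca)^2\in\la x\ra$, it preserves $\la x\ra$. Then $(bc)^2\in K$, which is false.
\item $k=1+r/2$, $t=-2$, $s=r/2-2$. Here $q=(2,3,3)$. The walks $(bc)^\infty$ and $(abac)^\infty$ are light, and $(abac)^4=x^{4-s}=x^{-3s}$. Their periods $8|x^s|$ and $16|x^{3s}|$ differ.
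\item $k=1+r/2$, $t=s=-2$. Here $q=(2,3,2)$. The walks $(ac)^\infty$ and $(abcb)^\infty$ are heavy, with periods $2r$ and $8|x^{r/2}|=16$. So $r=8$ and we get $(4,8,5,6,6)$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}
\label{the:AT}
The graph $\cX(m,r,k,t,s)$ is arc-transitive if and only if one of the following holds, where the conditions relating $m$ and $r$ are equalities of integers:
\begin{itemize}
\itemsep=0pt
\item[(i)] $2m\in\{r,3r\}$, $k=1$, $t=-1$ and $s=r/2$;
\item[(ii)] $m$ is odd, $4m\in\{r,3r\}$, $k=1$, $t=r/2-1$ and $s=-m$;
\item[(iii)] $(m,r,k,t,s)$ is $(4,4,1,2,2)$ or $(4,8,5,6,6)$.
\end{itemize}
All these graphs are $2$-arc-regular. Those in {\rm(i)} and {\rm(ii)} satisfy {\rm(B)}, and those in {\rm(iii)} satisfy {\rm(A)}.
\end{theorem}

\begin{proof}
The last sentence follows by substitution. By Lemma~\ref{le:swap} the listed graphs thus have vertex-stabilizers of even order. Once they are shown to be arc-transitive, Proposition~\ref{pro:cand} shows that the stabilizers have order $6$ and induce all permutations of the three neighbors. So the graphs are $2$-arc-regular. It remains to decide arc transitivity in the two cases of that proposition.
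\smallskip

\noindent{\sc Case 1:} $k=1$ and $2(1+t)=0$.\\
By Proposition~\ref{pro:cand}, $\G$ is arc-transitive if and only if some automorphism fixing $1$ induces the permutation $\pi=(a\,b\,c)$ on the colors of the second coloring.

Let words act on the vertices by following walks in the second coloring. A walk with second label $(abc)^2$ has original label $a\,cb\,a\,bc$ or $a\,bc\,a\,cb$. So this word acts as multiplication by $x^{1+t}$, which is a central element of $G$ of order at most $2$ lying in $G_0$. We therefore obtain a transitive action of the group
$$P=\la a,b,c\mid a^2=b^2=c^2=\zeta^2=1,\ \zeta\text{ central}\ra,\qquad \zeta=(abc)^2.$$
The permutation $\pi$ is an automorphism of $P$. If $M\le P$ is the stabilizer of the vertex $1$, the required automorphism of $\G$ exists if and only if $\pi(M)=M$.

In $P$ put $h_0=cb$, $h_1=ac$ and $h_2=ba$. These elements are permuted cyclically by $\pi$, they satisfy $h_1h_0h_2=1$, and any two have commutator $\zeta$. The group $\la h_0,h_1,h_2\ra/\la\zeta\ra$ is free abelian of rank $2$. Identify it with $\ZZ[\omega]$ by $h_i\mapsto\omega^i$, where $\omega=(-1+\sqrt{-3})/2$. Then $\pi$ is multiplication by $\omega$, and $X=h_1h_2^{-1}=acab$ corresponds to $\sqrt{-3}$.

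The elements of even length with an even number of letters $a$ form the abelian group $\la h_0,X,\zeta\ra$, which contains $M$. Acting on the vertex $1$ maps this group homomorphically into $G$ by $h_0\mapsto cb$, $X\mapsto x$, $\zeta\mapsto x^{1+t}$. The kernel is
$$M=\la X^r,\ X^{1+t}\zeta,\ h_0^mX^{-s}\ra.$$
Put $r'=r$ if $t=-1$ and $r'=r/2$ otherwise. The image $\overline M$ of $M$ in $\ZZ[\omega]$ has basis $r'\sqrt{-3}$, $m-s\sqrt{-3}$. It is closed under complex conjugation, because $2s=m(1+t)$ is divisible by $r'$. The nonzero self-conjugate ideals of $\ZZ[\omega]$ are $(j)$ and $(j\sqrt{-3})$ with $j$ a positive integer. They have bases consisting of $j\sqrt{-3}$ and, respectively, $j(1+\sqrt{-3})/2$ or $j(3+\sqrt{-3})/2$. Hence $\overline M$ is $\pi$-invariant if and only if, for some integer $r_0$,
\begin{equation}
\label{eq:ideal}
r'=2r_0,\qquad m\in\{r_0,3r_0\},\qquad s\equiv r_0\pmod{2r_0}.
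\end{equation}
If $t=-1$, then $\zeta\in M$, and we obtain exactly (i).

Let $t=r/2-1$, so that $\zeta\notin M$, and assume~\eqref{eq:ideal}. Then $r=4r_0$, and $2s=m(1+t)$ shows that $m$ and $r_0$ are odd. Thus $s=\pm m$. Consider the $\pi$-invariant abelian group $M_0=\la h_0^2\zeta,h_1^2\zeta,h_2^2\zeta\ra$. The product of its three generators is $1$, so it projects isomorphically onto $2\ZZ[\omega]$. In particular $M\le M_0\times\la\zeta\ra$.

If $M\le M_0$, then $\pi(M)=M$ because $\overline M$ is invariant. Conversely, if $\pi(M)=M$, then the projection of $M\cong\overline M$ to $\la\zeta\ra$ is $\pi$-invariant, and it is trivial because $1+\omega+\omega^2=0$. So $\pi(M)=M$ if and only if $M\le M_0$. Now $M_0$ contains $X^2\zeta=h_1^2h_2^{-2}$ and $h_0X=h_2^{-2}\zeta$. It therefore contains $X^{2r_0}\zeta$, and it contains $h_0^mX^{-s}=(h_0X)^mX^{-m-s}$ if and only if $4\mid m+s$. This means $s=-m$, and we obtain exactly (ii).
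\smallskip

\noindent{\sc Case 2:} the parameters are as in (iii).\\
Since $m$ is even, every relator has an even number of letters $b$. Recolor $\G$ by interchanging $a$ and $c$ at the vertices represented by words with an odd number of letters $b$, and let words act through this new coloring. We claim that the action satisfies
\begin{equation}
\label{eq:spor}
[a,(bc)^2]=[b,(ca)^2]=[c,(ab)^2]=1,\qquad (ab)^4=(bc)^4=(ca)^4,
\end{equation}
and also $(ab)^4=1$ if $r=4$. By (A) it suffices to check this at vertices whose colors were not changed. From such a vertex, the walks with new labels $a\,bcbc\,a\,cbcb$, $b\,caca\,b\,acac$ and $c\,abab\,c\,baba$ have as original labels rotations of $W_4$, $W_1$ and $a\,c\,a\,bcbcbcb$. These are relators because $s=t=-2$. The walks with new labels $(ab)^4$, $(bc)^4$ and $(ca)^4$ have original labels $(abcb)^2$, $(babc)^2$ and $(ca)^4$, each of which equals $x^4$. This proves the claim.

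Let $Q$ be generated by three involutions subject to these relations. Each generator centralizes or inverts each of $(ab)^2$, $(bc)^2$ and $(ca)^2$. These three elements thus generate an abelian normal subgroup of index at most $8$. Their common square is both centralized and inverted by $a$, so it has order at most $2$. Hence $|Q|\le128$, and $|Q|\le64$ if $r=4$. As $Q$ is transitive on the $16r$ vertices, $\G\cong\Cay(Q;a,b,c)$. The relations of $Q$ are invariant under $\pi$, so $\G$ is arc-transitive.
\end{proof}

\section{Additional automorphisms}
\label{sec:extra}

If the graph of a bialternating pair is not arc-transitive, then its automorphism group preserves one of the three color classes. The stabilizer of the set of $c$-edges is $G$. By Lemma~\ref{le:twist} it thus remains to count the $a$-admissible and the $b$-admissible functions. For $\cX(m,r,k,t,s)$, Lemma~\ref{le:swap} says when the constant function $1$ is admissible.

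\begin{proposition}
\label{pro:a}
The graph $\cX(m,r,k,t,s)$ has a nonconstant $a$-admissible function if and only if {\rm(B)} holds and $mr/\gcd(r,s)$ divides each of $r$, $t-1$ and $s-2m$. In this case there are exactly four $a$-admissible functions.
\end{proposition}

\begin{proof}
Let $\ph$ be nonconstant and $a$-admissible. Then it takes different values at the ends of some $a$-edge. If $t=-1$, twisting the relator $a\,bc\,a\,cb$ at this edge gives $(abc)^2$ or $(acb)^2$, neither of which lies in $K$. So $t\ne-1$.

By Table~\ref{tab:10} and~\eqref{eq:m3}, a reduced relator $au_1av_1au_2av_2$ with blocks of lengths $1,2,1,2$ now lies in the class of $W_1$ or $W_2$. In particular $v_1=v_2$. Twisting $W_1$ with its block $u_1$ in a cycle where $\ph=1$ shows that $W_2$ is a relator. Twisting $W_1$ and $W_2$ from an arbitrary vertex $g$ and comparing $v_1$ with $v_2$ then gives $\ph(g)=\ph(gaca)=\ph(gaba)$. So $\ph$ is constant on the two cosets of $G_0=\la b,c,aba,aca\ra$.

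There are four functions with this property. The two nonconstant ones are translates of each other, so either both are admissible or neither is. The corresponding automorphisms preserve $G_0$, and their product corresponds to the constant function $1$. Hence (B) is necessary.

Assume (B), and let $\ph$ be $0$ on $G_0$ and $1$ elsewhere. By Lemma~\ref{le:swap} it suffices to test~\eqref{eq:pres} from vertices of $G_0$. The element $h=cb$ commutes with $x$, and $c$ inverts both. Twisting fixes the words $c$ and $h$, replaces $x$ by $acab=x^{-t}h$, and replaces $(ca)^2$ by $caba=hx^{-1}$. The relation $cxc=x^{-1}$ is thus preserved. Using (B) and $x^s=h^m$, the other three relations become
$$h^r=1,\qquad h^{t-1}=1,\qquad h^{s-2m}=1.$$
Since $|h|=mr/\gcd(r,s)$, the result follows.
\end{proof}

If $\la x\ra$ is normal in $G$, then $b$ inverts $cxc$. This gives the relator
$$W_0=(b\,ca\,b\,a\,b\,c)^2.$$

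\begin{lemma}
\label{le:mixed}
The graphs $\cY(m,r)$ have no nonconstant $b$-admissible function. If $\cX(m,r,k,t,s)$ has one, then
\begin{equation}
\label{eq:exc}
m=4,\qquad 2t=0,\qquad s\in\{2,2+t\}.
\end{equation}
\end{lemma}

\begin{proof}
Such a function takes different values at the ends of some $b$-edge. Place a walk labeled $W_0$ so that its third $b$-edge is this edge, traversed from value $0$ to value $1$. The twisted label is
$$b\,v_1\,b\,a\,b\,a\,b\,v_2\,b\,u_1\,b\,u_2,\qquad v_1,v_2\in\{ac,ca\},\quad u_1,u_2\in\{a,c\}.$$
Modulo $K$ this is $bcbc\,bu_1bu_2$, which is trivial only if $u_1=u_2=c$ and $m=4$. This rules out $\cY(m,r)$.

In $\cX(4,r,k,t,s)$, twisting the relator $(b\,acac)^2$ at the same edge gives $x^{\pm2t}$, so $2t=0$. The displayed word then has $\lambda\in\{2k,2k+t\}$, and its walk ends at $8$. By Lemma~\ref{le:value} we have $s=\lambda$, and multiplying by $k$ gives $s\in\{2,2+t\}$.
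\end{proof}

\begin{proposition}
\label{pro:b}
Let $\G=\cX(m,r,k,t,s)$.
\begin{itemize}
\itemsep=0pt
\item[(i)] If $m=4$, $t=0$ and $s=2$, then the number of $b$-admissible functions is $2^{2r-2}$ for $k=1$ and $2^{r-3}$ for $k\ne1$.
\item[(ii)] There are exactly four $b$-admissible functions if $m=4$, $r$ is even, $t=r/2$, and either
$$6\mid r\ \text{ and }\ s=2+t,\qquad\text{or}\qquad 4\mid r,\ \ s=2\ \text{ and }\ k+t\equiv1\pmod4.$$
\item[(iii)] In all other cases every $b$-admissible function is constant.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{le:mixed} we may assume~\eqref{eq:exc}. Then~\eqref{eq:par} gives $2k=2$. Put $y=(ca)^2=(ac)^2=x^t$ and $Z=\la y,x^{1-k}\ra$. The subgroup $Z$ is central and has order at most $2$.

Let $e_i=(ab)^i\,ac\,(ab)^{-i}$ and $E=\la e_i : i\in\ZZ\ra$. Since $ae_ia=e_{-i}^{-1}$ and $c=ae_0$, the subgroup $E$ is normal. We have
$$e_i^2=y,\qquad e_{i+2}=e_ix^{1-k},\qquad (e_{-1}^{-1}e_0)^2=(bac)^4=x^{2-s}\in\la y\ra,$$
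the last by Lemma~\ref{le:value}. So $Z\le E$, and $E/Z$ is generated by two commuting involutions. The image of $E$ in $G/K=D_4$ is $\la c,bcb\ra$, of order $4$. Hence $|E|=4|Z|$ and $G/E\cong D_p$, where $p=2r/|Z|$.

Modulo $E$ we have $a=c$, so $\G$ projects onto a cycle of length $2p$. The edges of this cycle come alternately from $b$-edges and from $a$- and $c$-edges. Let $L=E\la a\ra$, and call $(ab)^iL$ the {\em $i$-th level}, for $i\in\ZZ_p$. The $a$-edges and $c$-edges stay within levels, and the $b$-edges join consecutive levels. Since $e_{-1}=bcab$ and $E=\la e_{-1},e_0,e_1\ra$, we have $L=\la a,c,bcab\ra$.

We claim that a $b$-admissible function $\ph$ is constant on each level. Any twist of $W_0$ has the form $b\,v_1\,b\,u_1\,b\,u_2\,b\,v_2\,b\,u_3\,b\,u_4$, with $v_j\in\{ac,ca\}$ and $u_j\in\{a,c\}$. In $D_4$ the element $z=(bc)^2$ is central and $bcb=zc$, so modulo $K$ this word equals $cu_1\,b\,u_2cu_3\,b\,u_4$. If $u_2=u_3$, it lies in $z\la c\ra$ and is nontrivial. Hence $u_2\ne u_3$, as in $W_0$ itself. This means that $\ph(g)=\ph(g\,bcab)$ for all $g$, which proves the claim. From now on let $\ph$ be any function taking a constant value $\ph_i$ on the $i$-th level.
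\smallskip

\noindent{\sc Case 1:} $t=0$.\\
Here $E$ is elementary abelian and $L$ centralizes $ac$. Changing a letter $a$ into $c$, or conversely, amounts to inserting $ac$ before it. If this is done at a vertex of level $i$, the end of the walk is multiplied on the left by $e_i$. As $E$ is abelian, the effects of several changes multiply.

The projection of a closed walk traverses all edges of the $2p$-cycle an even number of times, or all of them an odd number of times. The odd case occurs: follow $(ab)^p\in E$ by its inverse written as a product of the words $e_i$. So $\ph$ is admissible if and only if $\prod_{i\in\ZZ_p}e_i^{\ph_i}=1$. The $e_i$ generate $E$, so there are $2^p/|E|$ solutions. Finally, $(p,|E|)$ is $(2r,4)$ for $k=1$ and $(r,8)$ otherwise. This proves (i).
\smallskip

\noindent{\sc Case 2:} $t=r/2$.\\
Here $p=r$. Write $k=1+\delta t$ and $s=2+\varepsilon t$ with $\delta,\varepsilon\in\{0,1\}$. With $y$ standing for the word $(ca)^2$, the relations~\eqref{eq:pres} are equivalent to
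\begin{equation}
\label{eq:pres2}
y^2=1,\qquad (ab)^r=y,\qquad (b\,a\,b\,ca)^2=y^\delta,\qquad (b\,c\,b\,ca)^2=y^{\delta+\varepsilon}.
\end{equation}
Indeed, $(babca)^2$ is conjugate to $xcxc$, so the first three relations are equivalent to the first three in~\eqref{eq:pres}. Given these, Lemma~\ref{le:value} shows that the fourth relations are equivalent.

Twisting a block $ca$ multiplies it by the central involution $y$, and so twisting does not change the value of the word $y$. In a walk labeled $(b\,u\,b\,ca)^2$ with $u\in\{a,c\}$, both letters $u$ are read in one level $i$, and the two blocks $ca$ are read in levels $i-1$ and $i+1$. The last two relations of~\eqref{eq:pres2} therefore pass the test of Lemma~\ref{le:twist} if and only if
$$\ph_{i-1}+\varepsilon\ph_i+\ph_{i+1}=0\qquad\text{for all } i\in\ZZ_r.$$
It remains to require that every twist of $(ab)^r$ equals $y$. A walk with this label reads one letter $a$ in each level, in cyclic order.

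Let $\varepsilon=1$. The recurrence has nonzero solutions only if $3\mid r$, that is, $6\mid r$. They are then the three shifts of $0,1,1,0,1,1,\ldots$. Each twist of $(ab)^r$ is a rotation of $(abcbcb)^{r/3}$. By Lemma~\ref{le:value} we have $(abcbcb)^2=x^{2+k}=x^{3k}$, so this twist equals $x^{kr/2}=y$. All three solutions are thus admissible.

Let $\varepsilon=0$. The nonconstant solutions are the two shifts of $0,1,0,1,\ldots$, and each twist of $(ab)^r$ is a rotation of $(abcb)^{r/2}$. If $4\nmid r$, this is not in $K$. If $4\mid r$, it equals $x^{(1+k+t)r/4}$, which is $y$ if and only if $k+t\equiv1\pmod4$. For $4\mid r$ the constant function $1$ is also admissible, since $(cb)^r=x^{r/2}=y$. This proves (ii) and (iii).
\end{proof}

\begin{proposition}
\label{pro:other}
The vertex-stabilizers have order $2$ in the prisms and M\"obius ladders of order $4m\ge12$, in $\cY(m,m)$ and in $\cZ_2(m)$. They are trivial in $\cY(m,r)$ with $m\ne r$ and in $\cZ_1(m)$.
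\end{proposition}

\begin{proof}
In the prisms and M\"obius ladders the rungs are the only edges lying on two $4$-cycles, and the only nontrivial automorphism fixing a vertex is the reflection.

In $\cY(m,r)$ and $\cZ_1(m)$, reduction modulo $K$ and $x\neq1$ show that the $4$-cycles are exactly the cycles $g\la a,c\ra$. So all automorphisms preserve the set of $b$-edges. For $\cY(m,r)$, Lemma~\ref{le:mixed} leaves only a global interchange of $a$ and $c$. Since $|ab|=2r$ and $|cb|=2m$, this requires $m=r$, and it is then realized by interchanging the two direct factors.

For $\cZ_1(m)$, a nonzero $b$-admissible function would twist $(ab)^4$ into a relator in which some letters $a$ are replaced by $c$. Modulo $K$ their number must be even. Four replacements give $(cb)^4$, and two consecutive ones give $(cb)^2$ modulo $K$, up to conjugation. Both are nontrivial as $3\mid m$. Two opposite replacements give a conjugate of $(c\,bab)^2=[c,a']\ne1$. So there is no such function.

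In $\cZ_2(m)$ we have $K\cap\la b,c\ra=1$, so a reduced relator of length $7$ has three letters $a$. Reduction modulo $K$ shows that it lies in the class of $a\,bc\,a\,c\,a\,b$, and this word equals $axa'=1$. Hence $N(a)\ne N(b)=N(c)$ for $\ell=7$, and all automorphisms preserve the set of $a$-edges. A nonconstant $a$-admissible function would twist this relator into one whose two one-letter blocks are equal, giving $bc\in K$. So only constant functions can be admissible. The constant function $1$ is admissible: interchange $a'$ and $x$ in $K$, and $b$ and $c$ in $D_m$.
\end{proof}

Together with Propositions~\ref{pro:class} and~\ref{pro:other}, the next theorem gives the order of the automorphism group for every bialternating pair.

\begin{theorem}
\label{the:stab}
Let $\G=\cX(m,r,k,t,s)$. Then $|\Aut(\G)|=4rm\cdot S$, where $S$ is given by the first applicable line of the following table.
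{\rm
$$
\begin{array}{c|l}
S&\text{condition}\\ \hline
6&\G\text{ is listed in Theorem~\ref{the:AT}}\\
2^{2r-2}&m=4,\ t=0,\ s=2,\ k=1\\
2^{r-3}&m=4,\ t=0,\ s=2,\ k\ne1\\
4&m=4,\ 6\mid r,\ t=r/2,\ s=2+r/2\\
4&m=4,\ 4\mid r,\ t=r/2,\ s=2,\ k+t\equiv1\pmod4\\
4&\text{(B) holds and } mr/\gcd(r,s)\text{ divides } r,\ t-1\text{ and } s-2m\\
2&\text{(A) or (B) holds}\\
1&\text{otherwise}
\end{array}
$$
}
\end{theorem}

\begin{proof}
The arc-transitive graphs are covered by Theorem~\ref{the:AT}. Suppose that $\G$ is not arc-transitive, and let $S_a$ and $S_b$ be the numbers of $a$-admissible and $b$-admissible functions. At most one of them exceeds $1$, since otherwise all three colors would lie in one edge orbit. As $\Aut(\G)$ preserves a color class, Lemma~\ref{le:twist} gives $S=\max\{S_a,S_b\}$. These numbers are given by Lemma~\ref{le:swap} and Propositions~\ref{pro:a} and~\ref{pro:b}.
\end{proof}

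We can now solve Problem~\ref{pro:main} for all graphs of cycle quotient type.

\begin{theorem}
\label{the:main}
Let $\G$ be a connected cubic vertex-transitive graph with a $2$-factor $\cC$ such that $\G_\cC$ is a cycle of length $m\ge3$. Then $\cC$ is $\Aut(\G)$-invariant if and only if $(\G,\cC)$ is one of the invariant pairs of alternating type determined in {\rm\cite[Theorem~7.13]{AS}}, or is isomorphic to one of the following graphs with its $2$-factor of $a$-edges and $b$-edges:
\begin{itemize}
\itemsep=0pt
\item[(i)] $\cY(m,r)$ with $m\ne r$;
\item[(ii)] $\cZ_1(m)$;
\item[(iii)] $\cX(m,r,k,t,s)$, where none of the following four conditions holds:
\begin{itemize}
\itemsep=0pt
\item[$\bullet$] $t^2=1$ and $st=s$;
\item[$\bullet$] $m=2\mu$ is even, $\mu$ divides $r$, $s$, $t$ and $k+1$, and $r\mu$ divides $s^2-\mu^2$, $t(s+\mu)$ and $(k+1)(s-\mu)-2t\mu$;
\item[$\bullet$] $m=4$, $t=0$ and $s=2$;
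\item[$\bullet$] $m=4$, $6\mid r$, $t=r/2$ and $s=2+r/2$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
An invariant pair is of alternating or bialternating type. In the latter case apply~\eqref{eq:GRR}, Propositions~\ref{pro:class} and~\ref{pro:other}, and Theorem~\ref{the:stab}. The first and sixth lines of the table imply (A) or (B). The fifth line implies (A), because the constant function $1$ was shown to be $b$-admissible in that case. In the third line $k\ne1$ and $2k=2$ force $r\ge4$, so $S>1$. Thus $S=1$ exactly when none of the four conditions holds.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

By~\eqref{eq:GRR}, the graphs in items (i)--(iii) of Theorem~\ref{the:main} are precisely the graphical regular representations among the bialternating examples. For $m\ne4$ our results take a simple form. The vertex-stabilizers have order $1$, $2$, $4$ or $6$, and they are trivial if and only if no nontrivial automorphism of $G$ permutes $\{a,b,c\}$.

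This criterion fails for $m=4$, and neither of the last two conditions in Theorem~\ref{the:main} can be dropped. The graphs $\cX(4,r,1,0,2)$ with $r$ odd clearly satisfy neither (A) nor (B). The same is true of the graphs $\cX(4,r,k,r/2,2+r/2)$ with $6\mid r$. Indeed, $t=r/2$ is not a unit, so (B) fails. Condition (A) would give $4\mid t$ and $4\mid k+1$, which contradicts $k\in\{1,1+t\}$. The smallest member of this second family is $\cX(4,6,1,3,5)$, which has $96$ vertices and $384$ automorphisms.

We have not determined when the underlying graphs of two different pairs are isomorphic. The data in~\cite[Section~1]{AS} show that some graphs have invariant $2$-factors of both types, and it would be interesting to describe these graphs in terms of the parameters.

\begin{thebibliography}{9}

\bibitem{ADKS} B.~Alspach, T.~Dobson, A.~Khodadadpour, P.~\v Sparl, On factor-invariant graphs with two cycles, arXiv:2109.06370.

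\bibitem{AKK} B.~Alspach, A.~Khodadadpour, D.~L.~Kreher, On factor-invariant graphs, {\em Discrete Math.} {\bf 342} (2019), 2173--2178.

\bibitem{AS} B.~Alspach, P.~\v Sparl, Cubic factor-invariant graphs of cycle quotient type -- the alternating case, arXiv preprint, May 2023. Numbering refers to this version.

\bibitem{GM} K.~Guo, B.~Mohar, Simple eigenvalues of cubic vertex-transitive graphs, arXiv:2002.05694.

\bibitem{MSV} J.~Morris, P.~Spiga, G.~Verret, Semiregular automorphisms of cubic vertex-transitive graphs, arXiv:1401.2940.

\bibitem{Spa22} P.~\v Sparl, Symmetries of the honeycomb toroidal graphs, arXiv:2011.14609.

\bibitem{SpaB} P.~\v Sparl, Cubic factor-invariant graphs of bialternating cycle quotient type, preprint (cited from memory).

\end{thebibliography}

\end{document}
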